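\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\QED}{\hfill$\Box$}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\frakg}{{\mathfrak g}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calI}{{\mathcal I}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Carath\'eodory numbers of convex hulls of orbits]
{Carath\'eodory Numbers and Facets of Convex Hulls of Orbits}
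\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest Carath\'eodory number of the convex hull of an orbit
of an irreducible compact connected group $G\subset O(V)$, whenever $\dim V$ is
large compared to $\dim G$. It equals $\dim V-\dim G$, and it is forced by
facets which are polytopes. For simple groups, we determine it to within one in
all large representations which are spanned by an orbit and have bounded
multiplicities.
\end{abstract}

\maketitle

\section*{Introduction}

When a compact group acts on a vector space, the averages of a vector with
respect to probability measures on the group fill the convex hull of its orbit.
For a finite group this is a polytope, and a general point of it is not an
average of fewer vertices than its dimension plus one. For a connected group
each vertex can move, and one might expect far fewer to suffice. We show that in
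large representations this expectation fails as badly as the symmetry allows.

The \emph{Carath\'eodory number} $\car(X)$ of a compact set $X$, or of its
convex hull, is the least $r$ such that every point of $\conv X$ is a convex
combination of $r$ points of $X$. For a real representation $V$ of a compact
Lie group $G$, set
\[
   \Car(V)\ :=\ \max_{v\in V}\ \car(Gv)\,.
\]
Longinetti, Sgheri, and Sottile~\cite{LSS} studied these numbers for $SO(3)$
acting on one or two anisotropic tensors, and called for a study of
Carath\'eodory numbers and facets for all compact groups. The problem of
finding these numbers is Question~3 of Sanyal, Sottile, and
Sturmfels~\cite{SSS}. B\'ar\'any and Karasev~\cite{BK} asked for nontrivial
bounds in terms of $d=\dim V$ and $m=\dim G$.

The general bounds have been far apart. For an orbit of a connected group whose
convex hull has dimension $d$, Fenchel's theorem~\cite{Fe} gives the upper bound
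$d$, and counting parameters gives the lower bound $(d+1)/(m+1)$. Secant
varieties~\cite{SSS} typically add little to this lower bound~\cite{TC}. More is
known in special families. For polar representations, Kostant's convexity
theorem~\cite{Ko} reduces the study of faces to polytopes~\cite{BGH}, and
Tsanov~\cite{Ts} studies convex combinations of few points of a coadjoint orbit.
For the truncated moment problem, di~Dio and Kummer~\cite{DK} use polynomials
with many zeros to obtain lower bounds which approach the dimension as the
number of variables grows. Our main result gives the exact value for large
irreducible representations of any compact connected group.\medskip

\noindent{\bf Theorem~\ref{T:main}.}
{\it
 For all positive integers $m$ and $N$ there is a number $d_0$ with the
 following property. Let $G\subset O(V)$ be a compact connected group of
 dimension $m$, where $d=\dim V\geq d_0$.
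 \begin{enumerate}
 \item If\/ $V=W^N$ with $W$ irreducible, then $\Car(V)=d-m$.
 \item If\/ $G$ is simple, and $V$ is spanned by an orbit, has no trivial
  summand, and contains no irreducible representation more than $N$ times, then
  $\Car(V)$ is $d-m$ or $d-m+1$.
 \end{enumerate}
 In both cases the convex hull of some orbit has a facet which is a polytope of
 dimension $d-m-1$, and $\car(Gv)\geq d-m$ for all $v$ in a nonempty open set.
}\medskip

In particular, $\Car(V)=\dim V-\dim G$ for all but finitely many irreducible
representations of a simple group $G$.

The upper bounds do not need $V$ to be large. Let $c$ be the cohomogeneity of
$V$, which is the least codimension of an orbit. We show that Carath\'eodory's
theorem holds for invariant sets with $c$ in place of $d$. For pairs of tensors
this is the bound $8$ of~\cite{LSS}. We then prove an analog of Fenchel's
theorem, which lowers $c+1$ to $c$ when $G$ is connected, $V=W^N$, and $2c>d$.

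The lower bound rests on a symmetry. The maxima of the function
$g\mapsto\langle x,gu\rangle$ describe both a face of $\conv(Gu)$ and a face of
$\conv(Gx)$. We take $u$ to have a large finite stabilizer. Interpolation gives
an $x$ for which the first face has about $d/\log^{C}d$ vertices. In the second
face each of these becomes a whole orbit of the stabilizer, and a dimension
count shows that the resulting polytope is as large as possible. The
interpolation adapts the dual certificates of
super-resolution~\cite{CF,PKP} and Tropp's analysis of random
subdictionaries~\cite{Tr08}.

We do not make $d_0$ explicit, and we do not know which of the two values occurs
in~(2). Nor do we know whether the orbits with the largest Carath\'eodory number
are dense.

Section~\ref{S:motivation} interprets the theorem in terms of averaged
measurements. Section~\ref{S:group} collects facts about representations and
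estimates their characters. The upper bounds are in Section~\ref{S:convex}.
Section~\ref{S:facets} obtains a large facet from a function with many maxima,
and Section~\ref{S:large} constructs that function and proves
Theorem~\ref{T:main}.

\section{Ensembles of orientations}\label{S:motivation}

Suppose that the orientation of a moving body is distributed according to a
probability measure $p$ on $G=SO(3)$. A tensor attached to the body is a vector
$v$ in a representation $V$, and an experiment which is slow compared to the
motion records only the mean
\[
   \overline{v}\ =\ \int_G gv\,dp(g)\,.
\]
In~\cite{LSS} the body is a protein domain and $v$ is a pair of magnetic
susceptibility tensors. To fit such data one looks for a finite ensemble of
orientations $g_i$ and weights $p_i$ with $\overline{v}=\sum_i p_i\,g_iv$. Then
$\car(Gv)$ is the smallest size of ensemble that can fit every possible mean,
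and $\Car(V)$ is the smallest size that works for every tensor in $V$.

Each member of the ensemble carries $m+1$ parameters, which suggests that about
$d/(m+1)$ members are enough. But when $\overline{v}$ is on the boundary of
$\conv(Gv)$, the orientations must all maximize one linear function. If its
maxima are isolated, then only the weights remain free. Theorem~\ref{T:main}
says that this rigidity governs the worst case.

\section{Representations and characters}\label{S:group}

\subsection{Representations of compact groups}
A reference for standard facts is~\cite{BtD}. Representations are real and carry
an invariant inner product, unless we call them complex. The Lie algebra of $G$
is $\frakg$, and $dg$ is the Haar probability measure. We write $P_S$ for the
orthogonal projection onto a subspace $S$. A connected group is \emph{simple} if
its Lie algebra is.

A vector is \emph{cyclic} if its orbit spans $V$. This holds if and only if, in
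each isotypical component $W^N$ of $V$, its $N$ coordinates are linearly
independent over $\End_G(W)$; see~\cite[\S2]{SSS}. If $V$ has no trivial
summand, then every orbit has mean zero.

The \emph{cohomogeneity} of $V$ is the least codimension of an orbit. By the
slice theorem and the density of principal orbits~\cite{Br}, the representation
of the stabilizer $G_u$ on the normal space $(\frakg u)^\perp$ has the same
cohomogeneity as $V$, for every $u\in V$.

Orbits and their convex hulls are semialgebraic. We freely use semialgebraic
choice, smooth stratification, and the theorem on the dimension of
fibers~\cite{BCR}. A proper algebraic subset of a connected group has smaller
dimension than the group.

\subsection{Characters of simple groups}
Let $H$ be a simply connected compact simple group with center $Z_H$, and with
the metric given by the Killing form. Let $\rho$ be half the sum of the positive
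roots. For a dominant weight $\lambda\neq0$, let $V_\lambda$ be the irreducible
complex representation and $\psi_\lambda$ its character divided by its
dimension. A root $\alpha$ determines a subgroup $SU(2)$ of $H$. The irreducible
summands of a complex representation under this subgroup are its
\emph{$\alpha$-strings}.

Decay of characters at a fixed element is well known~\cite{Ha}. We need a
version which is uniform near the center.

\begin{lemma}\label{L:simple}
 There are constants $C$ and $0<\kappa<1$, depending only on $H$, for which the
 following hold.
 \begin{enumerate}
 \item $V_\lambda$ has at most $C|\lambda+\rho|^{-\kappa}\dim V_\lambda$
   $\alpha$-strings.
 \item $|\psi_\lambda(g)|\leq C\bigl(|\lambda+\rho|\dist(g,Z_H)\bigr)^{-\kappa}$.
 \item If $|\psi_\lambda(g)|\to1$ along a sequence of pairs $(\lambda,g)$, then
   $|\lambda+\rho|\dist(g,Z_H)\to0$.
 \end{enumerate}
\end{lemma}

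\noindent{\it Proof.}
Kirillov's character formula~\cite[Ch.~8]{BGV} states that
\begin{equation}\label{Eq:Kirillov}
   j(\xi)\,\psi_\lambda(\exp\xi)\ =\
   \int_H e^{i\langle\lambda+\rho,\,\Ad_h\xi\rangle}\,dh\,,
\end{equation}
where $j$ is continuous, is independent of $\lambda$, and has $j(0)=1$. As the
adjoint representation is irreducible, the phase is $|\lambda+\rho||\xi|$ times
a member of a fixed compact family of nonconstant analytic functions on $H$. At
each point, each member has a nonzero derivative of some positive order, and by
compactness these orders are bounded. A partition of unity and van der Corput's
estimate~\cite[Ch.~VIII, Prop.~5]{St} then bound the integral by
$C(|\lambda+\rho||\xi|)^{-\kappa}$. Since $|\psi_\lambda|$ is invariant under
$Z_H$, this proves (2) within a fixed distance $r_0$ of $Z_H$.

Let $\xi_\alpha$ generate the diagonal circle of $SU(2)$. Every $\alpha$-string
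contains exactly one of the weights $0$ and $1$ of this circle. Choose a bounded
function $K$, supported in a short interval about $0$, such that
$\widehat K(s)=\int K(t)e^{ist}dt$ is nonnegative, and is at least $1$ at
$s=0,1$. A multiple of a triangle function will do. Summing $\widehat K$ over
all weights bounds the number of strings by
\[
   \dim V_\lambda\int K(t)\,\psi_\lambda(\exp t\xi_\alpha)\,dt
   \ \leq\ C\dim V_\lambda\int_0^1(|\lambda+\rho|\,t)^{-\kappa}dt\,.
\]
This proves (1).

Now let $g$ lie in the maximal torus, with $\dist(g,Z_H)\geq r_0$. By
compactness, some root has $|\alpha(g)-1|\geq1/C$. We may choose the
$\alpha$-strings to be stable under the torus. The trace of $g$ on each is a
geometric sum with ratio $\alpha(g)$, and so is bounded. Thus (1) gives the rest
of (2).

For (3), pass to a subsequence. If $\lambda$ is constant, then any limit point
of $g$ acts by a scalar and so is central. If $|\lambda|\to\infty$, then (2)
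gives $g=z\exp\xi$, with $z\in Z_H$ and $|\lambda+\rho||\xi|$ bounded. Were this
product to have a positive limit, \eqref{Eq:Kirillov} would give a nonconstant
continuous function $\phi$ on the connected group $H$ with
$|\int e^{i\phi}|=1$. That is impossible.
\QED

\subsection{Balanced representations}\label{S:balanced}
Let $G\subset O(R)$ be compact and connected, of dimension $m$, with center $Z$
and simple ideals $\frakg_1,\dotsc,\frakg_t$, where $t\geq1$. We call $R$
\emph{balanced} if it is a sum of pairwise nonisomorphic irreducible
representations $W_j$, and there are a character $\omega$ of $Z$ and numbers
$\Lambda_1,\dotsc,\Lambda_t$ as follows. Each irreducible summand of
$R\otimes\C$ has central character $\omega$ or $\overline\omega$, and its
highest weight $\lambda_i$ on $\frakg_i$ satisfies
\[
   \lambda_i\neq0\qquad\mbox{and}\qquad
   \Lambda_i\ \leq\ |\lambda_i+\rho_i|\ \leq\ 2\Lambda_i\,.
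\]
An irreducible representation of dimension greater than $2$ is balanced.

Set $n:=\dim R$, $\Lambda:=\max_i\Lambda_i$, and $\psi(g):=\tr(g)/n$. Give $G$
the bi-invariant metric with
\[
   \|\xi\|^2\ :=\ \tr(\xi^T\xi)/n\qquad(\xi\in\frakg)\,.
\]
From now on $C$ denotes a positive constant depending only on $m$, which may
change from line to line. Only finitely many simple groups $H$ can occur, so
Lemma~\ref{L:simple} applies with constants depending only on $m$.

\begin{lemma}\label{L:balanced}
 Let $R$ be balanced.
 \begin{enumerate}
 \item $\Lambda/C\leq\dim W_j\leq n\leq C\Lambda^m$.
 \item The operator norm of $\xi\in\frakg$ is at most $C\|\xi\|$, and $G$ has an
  $n^{-2}$-net with at most $n^C$ points.
 \item For $r\geq1$, the $r$-neighborhood of $Z$ has measure at most
  $Cr^m/(n\Lambda)$.
 \item $|\psi(g)|\leq C\dist(g,Z)^{-\kappa}$.
 \item For each $r>0$ there is $\eta=\eta(m,r)>0$ such that every $g$ with
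  $|\psi(g)|>1-\eta$ is within distance $r$ of $G\cap\{\pm I\}$.
 \end{enumerate}
\end{lemma}

\noindent{\it Proof.}
The character $\omega$ is injective, so $Z$ is either a circle with its usual
metric or a group of bounded order. Let $\frakg_i$ have dimension $m_i$ and rank
$r_i$. At most $C\prod\Lambda_i^{r_i}$ highest weights occur in $R\otimes\C$,
each at most twice. By Weyl's formula, the dimension of each summand lies
between $\Lambda/C$ and $C\prod\Lambda_i^{(m_i-r_i)/2}$. Since
$(m_i+r_i)/2\leq m_i-1$,
\begin{equation}\label{Eq:n}
   n\ \leq\ C\prod_i\Lambda_i^{m_i-1}\,,
\end{equation}
and (1) follows.

The Casimir eigenvalue $|\lambda_i+\rho_i|^2-|\rho_i|^2$ is comparable to
$\Lambda_i^2$. Hence on $\frakg_i$ our norm is comparable to $\Lambda_i$ times
the Killing norm. The ideals and the center are mutually orthogonal, and (2)
follows. In $G/Z$, the neighborhood in (3) lies in a product of Killing balls of
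radii $Cr/\Lambda_i$. Its measure is thus at most
$Cr^m\prod\Lambda_i^{-m_i}$, and \eqref{Eq:n} gives (3).

Lift $g$ to the product of a central torus and the simply connected simple
factors. Then $|\psi(g)|$ is at most an average of products
$\prod_i|\psi_{\lambda_i}(g_i)|$, while $\dist(g,Z)$ is comparable to the
largest of the numbers $\Lambda_i\dist(g_i,Z_{H_i})$. So Lemma~\ref{L:simple}(2)
gives (4). By Lemma~\ref{L:simple}(3), $|\psi(g)|\to1$ forces $\dist(g,Z)\to0$.
As $\psi$ is $1$-Lipschitz, the nearest $z\in Z$ then has
$|\mbox{Re}\,\omega(z)|=|\psi(z)|\to1$. Our description of $Z$ gives (5).
\QED

\section{Convex hulls of orbits}\label{S:convex}

\subsection{Faces}
The \emph{face} of a compact convex set \emph{supported} by a vector $u\neq0$ is
the subset on which $\langle u,\cdot\rangle$ is largest. A \emph{facet} is a
maximal proper face. If $X$ is compact and $G$-invariant, and $x\in X$ lies in
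the face of $\conv X$ supported by $u$, then $\langle u,\xi x\rangle=0$ for all
$\xi\in\frakg$. As $\xi$ is skew, this shows that
\begin{equation}\label{Eq:normal}
   \mbox{the face supported by $u$ lies in }(\frakg u)^\perp.
\end{equation}

\begin{lemma}\label{L:polytope}
 If a face of\/ $\conv(Gv)$ is a polytope of dimension $r-1$, then
 $\car(Gv')\geq r$ for all $v'$ near $v$.
\end{lemma}

\noindent{\it Proof.}
The orbit lies on a sphere, so its points in the face are exactly the vertices
of the polytope. A convex combination of points of $Gv$ which lies in the face
uses only these vertices. The finitely many simplices with at most $r-1$ of them
cannot cover the face, so $\car(Gv)\geq r$.

It remains to see that $\{v\mid\car(Gv)\leq r-1\}$ is closed. Let $v_j\to v$ with
each $v_j$ in this set. A point $\sum p_ig_iv$ of $\conv(Gv)$ is the limit of
the points $\sum p_ig_iv_j$. Each of these is a combination of $r-1$ points of
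$Gv_j$, and by compactness the limit is a combination of $r-1$ points of $Gv$.
\QED

\subsection{Two upper bounds}
The next proof combines the recursive bound used in~\cite{LSS} with passage to
the normal space, which is also used in~\cite{BGH,Sh}.

\begin{theorem}\label{T:cohom}
 Let $V$ be a representation of cohomogeneity $c$ of a compact Lie group, and
 let $X\subset V$ be compact and invariant. Then $\car(X)\leq c+1$, and each
 point of the boundary of\/ $\conv X$ in $V$ is a convex combination of $c$
 points of $X$.
\end{theorem}

\noindent{\it Proof.}
We use induction on $\dim V$, the case $V=0$ being clear. A boundary point lies
in the face supported by some $u\neq0$. By~\eqref{Eq:normal}, the points of $X$
in this face form, after translation by a multiple of $u$, a compact
$G_u$-invariant subset of $(\frakg u)^\perp\cap u^\perp$. This representation of
$G_u$ has cohomogeneity $c-1$, so by induction $c$ points suffice. Every point
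of $\conv X$ lies on a segment from a point of $X$ to a boundary point.
\QED\smallskip

The bound is attained by traceless symmetric $3\times3$ matrices, where $c=2$
and $\Car(V)=3$~\cite{LSS}. In larger representations one point can be saved.

\begin{theorem}\label{T:Fenchel}
 Let $G$ be connected, and let $V=W^N$ with $W$ irreducible and nontrivial. If
 the dimension $d$ and the cohomogeneity $c$ of\/ $V$ satisfy $2c>d$, then
 $\Car(V)\leq c$.
\end{theorem}

\noindent{\it Proof.}
Let $\calO$ be an orbit, and $\Sigma$ the compact set of convex combinations of
$c$ of its points. By Theorem~\ref{T:cohom}, $\Sigma$ contains the boundary of
$\conv\calO$. Hence $\Omega:=\conv\calO\setminus\Sigma$ is open in $V$, bounded,
and semialgebraic, and $\partial\Omega\subset\Sigma$. Suppose that $\Omega$ is
not empty.

Partition $\partial\Omega$ into finitely many smooth manifolds, on each of which
the least number $r\leq c$ of points needed is constant, and
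\[
   y\ =\ \sum_{i=1}^r p_i(y)\,x_i(y)\,,\qquad
   p_i(y)>0,\quad \sum_i p_i(y)=1,\quad x_i(y)\in\calO,
\]
with $p_i$ and $x_i$ smooth. By Sard's theorem, some open ray from the origin
meets $\Omega$, misses the pieces of dimension less than $d-1$, and is
transverse to the others. It meets $\Omega$ in finitely many intervals. Let $y$
be the far endpoint of the last one, and $M$ the piece containing $y$. Then
$(1-\epsilon)y\in\Omega$ for all small $\epsilon>0$. By transversality there is
a vector $u\perp T_yM$ with $\langle u,y\rangle=1$.

We claim that there is no smooth map $\Phi(y',t)$, defined near $(y,0)$ in
$M\times\R$, such that $\Phi(y',0)=y'$, $\Phi(y',t)\in\Sigma$ for $t\geq0$, and
\begin{equation}\label{Eq:push}
   \Phi(y,t)\ =\ y+t^jz+O(t^{j+1})\qquad
   \mbox{with $j\geq1$ and }\langle u,z\rangle<0\,.
\end{equation}
Indeed, let $\pi$ be the projection onto $T_yM$ along $y$. The implicit function
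theorem gives a solution of $\pi\Phi(y'(t),t)=0$ with $y'(t)=y+O(t^j)$. The
derivative of $\langle u,\Phi\rangle$ in $y'$ vanishes at $(y,0)$, so
\[
   \langle u,\Phi(y'(t),t)\rangle\ =\ 1+t^j\langle u,z\rangle+O(t^{j+1})\,.
\]
For small $t>0$, the point $\Phi(y'(t),t)\in\Sigma$ is therefore
$(1-\epsilon)y$ with $\epsilon>0$ small. This contradiction proves the claim.

As $\calO$ has mean zero, it has a point $x$ with $\langle u,x\rangle\leq0$. If
$r<c$, then $\Phi=(1-t)y'+tx$ violates the claim. So $r=c$. Given
$\xi_i\in\frakg$ and real numbers $a_i$ with sum zero, put
\[
   \Phi(y',t)\ :=\ \sum_{i=1}^c\bigl(p_i(y')+ta_i\bigr)\exp(t\xi_i)\,x_i(y')\,.
\]
Write $p_i,x_i$ for the values at $y$. Then
$\Phi(y,t)=y+tz_1+t^2z_2+O(t^3)$, where
\[
   z_1=\sum_i(a_ix_i+p_i\xi_ix_i)\qquad\mbox{and}\qquad
   z_2=\sum_i\bigl(a_i\xi_ix_i+\tfrac12p_i\xi_i^2x_i\bigr)\,.
\]
Since $z_1$ is linear in the $a_i$ and $\xi_i$, the claim forces
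$\langle u,z_1\rangle=0$ for all choices. Thus $\langle u,x_i\rangle=1$ and
$u\perp\frakg x_i$ for every $i$.

The Casimir operator, which is the sum of the squares of an orthonormal basis of
$\frakg$, acts on $W^N$ by a negative scalar. So for each $i$ there is
$\zeta_i\in\frakg$ with $\langle u,\zeta_i^2x_i\rangle<0$. By the minimality of
$r$, the $x_i$ are affinely independent, and so the vectors $\sum a_ix_i$ form a
subspace of $u^\perp$ of codimension $d-c$. As $c>d-c$, there are numbers $s_i$,
not all zero, for which $\sum p_is_i\zeta_ix_i$ lies in this subspace. Take
$\xi_i=s_i\zeta_i$, and choose the $a_i$ so that $z_1=0$. Then
\[
   \langle u,z_2\rangle\ =\
   \tfrac12\sum_i p_is_i^2\,\langle u,\zeta_i^2x_i\rangle\ <\ 0\,,
\]
which is~\eqref{Eq:push} with $j=2$. Hence $\Omega$ is empty.
\QED\smallskip

The following example shows how a finite stabilizer produces a large face.

\begin{example}\label{Ex:SO3}
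 Let $SO(3)$ act on the space $V$ of harmonic forms of odd degree $j\geq3$. We
 show that $\Car(V)=2j-2$. Under rotations about the third axis,
 $V=U_0\oplus U_1\oplus\dotsb\oplus U_j$, where $U_0$ is a line and the others
 are planes of weights $1,\dotsc,j$. Let $u=\mbox{Re}\,(x_1+ix_2)^j$. Then
 $E:=\R u\oplus\frakg u=U_{j-1}\oplus U_j$, so the stabilizer $\Gamma$ of $u$ is
 finite. It contains a dihedral group of order $2j$. This group acts on $U_0$ by
 a nontrivial character, and $U_1,\dotsc,U_{j-2}$ are irreducible, with at most
 two of each isomorphism type. So some orbit $\Gamma w$ affinely spans
 $E^\perp$.

 For small $\epsilon$, the unique point of $Gu$ nearest to $x=u+\epsilon w$ is
 $u$. Hence the face of $\conv(Gx)$ supported by $u$ is the polytope
 $\conv(\Gamma x)$, of dimension $2j-3$. Now apply Lemma~\ref{L:polytope} and
 Theorem~\ref{T:Fenchel}.
\end{example}

\section{Peaks and facets}\label{S:facets}

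In general a single orbit of a finite subgroup is too small to span such a face,
and we need many. Throughout this section $G$ is connected of dimension $m$, and
$V$ has dimension $d$, has a cyclic vector, and has no trivial summand. Fix a
unit vector $u$ with finite stabilizer $\Gamma$, and set
\[
   E\ :=\ \R u\oplus\frakg u\,,
\]
which has dimension $m+1$. A \emph{system of $k$ peaks} is a point
$(g_1,\dotsc,g_k,x)$ of $G^k\times V$ such that
\begin{itemize}
\item the sum $g_1E+\dotsb+g_kE$ is direct, and
\item the function $g\mapsto\langle x,gu\rangle$ has maximum $1$, attained exactly
 on $g_1\Gamma\cup\dotsb\cup g_k\Gamma$, with negative definite Hessian at each
 $g_a$.
\end{itemize}

\begin{proposition}\label{P:facet}
 Suppose that a system of $k$ peaks exists, and that
 \begin{enumerate}
 \item $u$ lies in a multiplicity-free subrepresentation $R$,
 \item $\int_G P_{gE}\,dg$ has norm less than $1/(2k(m+2))$, and
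 \item some $\gamma\in\Gamma$ has all its eigenspaces in $V\otimes\C$ of
  dimension at most $k/(2m+4)$.
 \end{enumerate}
 Then for some $x$, the face of\/ $\conv(Gx)$ supported by $u$ is a polytope of
 dimension $d-m-1$ and is a facet.
\end{proposition}

We assume these hypotheses in the two lemmas below. We first note that
\begin{equation}\label{Eq:general}
   \mbox{if }\dim S\leq2k(m+2),\mbox{ then }gE\cap S=0
   \mbox{ for almost all }g\,.
\end{equation}
Indeed, $\tr(P_SP_{gE})\geq1$ whenever $gE\cap S\neq0$, but by (2) its mean is
less than $1$. So the exceptional $g$ form a proper algebraic subset.

Let $\calI$ be the set of all $(g_1,\dotsc,g_k,x)$ for which $\sum g_aE$ is
direct and $P_{g_aE}\,x=g_au$ for each $a$. These equations say that
$\langle x,gu\rangle$ has value $1$ and derivative $0$ at $g_a$. The set $\calI$
is a bundle of affine spaces over an open subset of $G^k$, and so is a manifold
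of dimension
\[
   km+d-k(m+1)\ =\ d-k\,.
\]
Nondegenerate maxima are stable under perturbation, so the systems of $k$ peaks
form an open subset of $\calI$.

\begin{lemma}\label{L:cyclic}
 The systems of $k$ peaks with $x$ cyclic form a nonempty open subset of\/
 $\calI$.
\end{lemma}

\noindent{\it Proof.}
Openness is clear. By~\eqref{Eq:general}, some $2k$ translates of $E$ have a
direct sum. A given irreducible summand of $R$ cannot lie both in the sum of the
first $k$ and in the sum of the last $k$. So for almost all $(g_1,\dotsc,g_k)$,
the space $S=\sum g_aE$ contains no summand of $R$. Choose a system of peaks
with this property. After adding a small general vector of $S^\perp$ to $x$, we
may assume that $x$ has a nonzero component in each summand of $R$. The
component of $x$ in $R^\perp$ does not affect $\langle x,gu\rangle$. As $R$ is
multiplicity-free and $V$ has a cyclic vector, we may choose that component so
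that $x$ is cyclic.
\QED\smallskip

The comparison of $S$ with a translate in the next proof is akin to the
stationarity lemma of~\cite{TC}, which extends arguments of {\AA}dlandsvik and
Nenashev.

\begin{lemma}\label{L:count}
 For $w\notin E$, let $\calI_w$ be the subset of\/ $\calI$ on which $x$ is cyclic
 and $\langle x,g_aw\rangle=0$ for all $a$. Then
 $\dim\calI_w\leq d-k-k/(m+2)$.
\end{lemma}

\noindent{\it Proof.}
Set $F:=E\oplus\R w$. Let $v\in F$ be the vector with $P_Ev=u$ and $v\perp w$.
On $\calI_w$ we have
\begin{equation}\label{Eq:conditions}
   P_{g_aF}\,x\ =\ g_av
\end{equation}
for all $a$. Put $S_a:=g_1F+\dotsb+g_aF$, and call the index $a$ \emph{special}
if $g_aF\cap S_{a-1}\neq0$.

Fix $g_1,\dotsc,g_{a-1}$, and write $S:=S_{a-1}$. We claim that the $g_a$ which
occur in a point of $\calI_w$ with $a$ special form a set of dimension less
than $m$. This is clear unless $gF\cap S\neq0$ for every $g\in G$, so suppose
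that this holds. By~\eqref{Eq:general}, for almost all $g$ there is a unique
$w(g)\in w+E$ with $g\,w(g)\in S$. For each $h\in G$ and almost all $g$,
\[
   g\bigl(w(g)-w(h^{-1}g)\bigr)\ \in\ gE\cap(S+hS)\ =\ 0\,,
\]
again by~\eqref{Eq:general}. By Fubini's theorem, $w(g)$ is almost everywhere
equal to a fixed vector $w'\in w+E$. Hence $Gw'\subset S$.

The equations~\eqref{Eq:conditions} for the first $a-1$ indices determine
$x_0:=P_Sx$. The equation for $a$ then gives
$\langle x_0,g_aw'\rangle=\langle v,w'\rangle$. If this held on a set of $g_a$
of dimension $m$, then $\langle x_0,gw'\rangle$ would be constant on $G$, and so
equal to its mean $0$. Then $\langle x,gw'\rangle=0$ for all $g$, which is
impossible, as $x$ is cyclic and $w'\neq0$. This proves the claim.

Now consider the part of $\calI_w$ with a given set of $s$ special indices. By
the claim, its image in $G^k$ has dimension at most $km-s$. Each fiber has
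dimension at most $d-\dim S_k$. We have $\dim S_k\geq k(m+1)$, because
$\sum g_aE$ is direct, and also $\dim S_k\geq(k-s)(m+2)$. So this part has
dimension at most
\[
   d-k-s-\max\{0,\,k-s(m+2)\}\ \leq\ d-k-\frac{k}{m+2}\,. \eqno{\Box}
\]

\noindent{\it Proof of Proposition~\ref{P:facet}.}
Decompose $(\frakg u)^\perp$ into its isotypical components $Y$ under the cyclic
group generated by $\gamma$. By (3), $\dim Y\leq k/(m+2)$. The set $\calI_w$
depends only on the line through $w$. So by Lemma~\ref{L:count}, the union of
the $\calI_w$, over all $Y$ and all $w\in Y\setminus E$, has dimension at most
$d-k-1$. By Lemma~\ref{L:cyclic}, there is a system of peaks outside this union
with $x$ cyclic.

Since $\langle u,hx\rangle=\langle x,h^{-1}u\rangle$, the face $F$ of
$\conv(Gx)$ supported by $u$ is the convex hull of the finite set
\[
   \Gamma g_1^{-1}x\ \cup\ \dotsb\ \cup\ \Gamma g_k^{-1}x\,.
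\]
By~\eqref{Eq:normal} its linear span is a $\gamma$-invariant subspace of
$(\frakg u)^\perp$. If this subspace were proper, then some nonzero $w$ in some
$Y$ would be orthogonal to $F$. As $\langle u,\cdot\rangle=1$ on $F$, this $w$
would lie outside $E\cap(\frakg u)^\perp=\R u$, and our system would lie in
$\calI_w$. So $F$ spans $(\frakg u)^\perp$. Its affine span is then
$u+E^\perp$, of dimension $d-m-1$.

Finally, suppose that $u'$ supports a face containing $F$. It is constant on
$F$, so $u'\in E$. By~\eqref{Eq:normal}, $\frakg u'$ is orthogonal to the span
of $F$, which contains $u$. Thus $u'\perp\frakg u$, so $u'\in\R u$, and $F$ is a
facet.
\QED

\section{Large representations}\label{S:large}

We now construct systems of peaks. Let $G\subset O(R)$ be balanced, with the
notation of Subsection~\ref{S:balanced}, and let $n=\dim R$ be large in terms
of $m$. A quantity is \emph{negligible} if it is at most $Cn^{-1/C}$ in absolute
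value. Set
\[
   \ell\ :=\ \log n\,,\qquad k\ :=\ \lceil n/\ell^4\rceil\,,\qquad
   D\ :=\ \Lambda^{1/(2m)}.
\]
By Lemma~\ref{L:balanced}(1), any fixed negative power of $\Lambda$ or $D$ is
negligible, even after multiplication by a fixed power of $\ell$.

Fix a root homomorphism $SU(2)\to G$ belonging to an ideal with
$\Lambda_i=\Lambda$. Strings and weights refer to this homomorphism. Choose
$q\in\{\lceil\ell^6\rceil,\lceil\ell^6\rceil+1\}$ so that at least half of the
weights of $R\otimes\C$, counted with multiplicity, have the parity of $q$. Let
$\tau\in G$ be the image of $\mbox{diag}(e^{\pi i/q},e^{-\pi i/q})$, and
$\Delta$ the group that it generates, which has order at most $2q$.

\subsection{A vector with a large stabilizer}

\begin{lemma}\label{L:vector}
 There is a unit vector $u\in R$ with $\tau u=-u$ for which the following hold.
 Here $\Gamma$ is its stabilizer, $E=\R u\oplus\frakg u$, and
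 $\varphi(g)=\langle u,gu\rangle$.
 \begin{enumerate}
 \item $|\xi u|^2-1$ is negligible when $\|\xi\|=1$. In particular, $\Gamma$ is
   finite.
 \item $\int_GP_{gE}\,dg$ has norm at most $C/n$.
 \item $\|P_E\,g\,P_E\|$ is negligible when $\dist(g,\Delta Z)\geq D+1$.
 \item For each $r>0$ there is $\eta=\eta(m,r)>0$ such that, for $n$ large in
   terms of $m$ and $r$, we have $\varphi(g)\leq1-\eta$ whenever
   $\dist(g,\Gamma)\geq r$.
 \end{enumerate}
\end{lemma}

\noindent{\it Proof.}
Let $U:=\ker(\tau+I)$. Its complexification is the sum of the weight spaces with
weight congruent to $q$ modulo $2q$. A string of dimension $b$ whose weights
have the parity of $q$ contains between $b/q-1$ and $b/q+1$ such weights. By
Lemma~\ref{L:simple}(1), the number of strings in $W_j\otimes\C$ is a negligible
multiple of $\dim W_j$. Hence
\begin{equation}\label{Eq:U}
   \dim U\ \geq\ \frac{n}{3q}\qquad\mbox{and}\qquad
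   \dim(U\cap W_j)\ \leq\ \frac{2\dim W_j}{q}\,.
\end{equation}

Let $\sgn\colon\Delta\to\{\pm1\}$ be the character by which $\Delta$ acts on
$U$. If $u$ is uniformly distributed on the unit sphere of $U$, then
\begin{equation}\label{Eq:mean}
   \Ex\,\varphi(g)\ =\ \frac{\tr(P_Ug)}{\tr P_U}\ =\
   \frac{\sum_{\delta\in\Delta}\sgn(\delta)\,\psi(\delta g)}
        {\sum_{\delta\in\Delta}\sgn(\delta)\,\psi(\delta)}\,.
\end{equation}
A central $\delta\in\Delta$ has only the eigenvalues $\omega(\delta)$ and
$\overline{\omega}(\delta)$, so it equals $\sgn(\delta)I$. For any other
$\delta\in\Delta$, some eigenvalue of $\Ad_\delta$ is a nontrivial $2q$th root
of unity, and so $\dist(\delta,Z)\geq\Lambda/(Cq)\geq2D$. By
Lemma~\ref{L:balanced}(4), the denominator of~\eqref{Eq:mean} is
$|\Delta\cap Z|$ up to a negligible error. Up to such an error, the numerator is
$|\Delta\cap Z|\psi(g)$ if $\dist(g,Z)\leq D$, and is $0$ if
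$\dist(g,\Delta Z)\geq D$.

By L\'evy's inequality~\cite{Le}, a $1$-Lipschitz function of $u$ differs from
its mean by more than $t$ with probability at most $2\exp(-t^2\dim U/C)$. Apply
this to $\frac12\varphi(g)$ with $t=n^{-1/3}$, for each $g$ in the net of
Lemma~\ref{L:balanced}(2). Apply it also to each $|P_{W_j}u|$ with
$t^2=\dim W_j/n$, noting that by~\eqref{Eq:U} the mean of $|P_{W_j}u|^2$ is at
most $6\dim W_j/n$. Since $\dim W_j\geq\Lambda/C$, the probabilities of failure
have sum $o(1)$. The function $\varphi$ is $C$-Lipschitz on $G$, so we obtain a
vector $u$ and a negligible $\epsilon>0$ with
\begin{align}
   |\varphi(g)-\psi(g)|&\leq\epsilon&&\mbox{if }\dist(g,Z)\leq D\,,
     \label{Eq:near}\\
   |\varphi(g)|&\leq\epsilon&&\mbox{if }\dist(g,\Delta Z)\geq D\,,
     \label{Eq:far}\\
   |P_{W_j}u|^2&\leq C\dim W_j/n&&\mbox{for all }j\,.\label{Eq:spread}
\end{align}

For $\|\xi\|=1$, we have $\varphi(\exp t\xi)=1-\frac12t^2|\xi u|^2+O(t^4)$ and
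$\psi(\exp t\xi)=1-\frac12t^2+O(t^4)$. Taking $t=\epsilon^{1/4}$
in~\eqref{Eq:near} gives (1). It follows that each unit vector $e\in E$ has the
form $su+\xi u$ with $|s|\leq1$ and $\|\xi\|\leq2$. So~\eqref{Eq:spread} also
holds for $e$.

The operator in (2) is symmetric and commutes with $G$. As $R$ is
multiplicity-free, it acts on $W_j$ by the scalar
$\tr(P_{W_j}P_E)/\dim W_j\leq C/n$. This proves (2).

For unit vectors $e,e'\in E$, replace each term $\xi u$ by
$t^{-1}(\exp(t\xi)u-u)$, with error $O(t)$. If $\dist(g,\Delta Z)\geq D+1$,
then~\eqref{Eq:far} gives $|\langle e,ge'\rangle|\leq C(\epsilon/t^2+t)$ for
$t\leq1/4$. Taking $t=\epsilon^{1/3}$ proves (3).

For (4), we may assume that $r$ is small. Suppose that $\varphi(g)>1-\eta$ with
$\eta$ small. By~\eqref{Eq:far}, $g=h\delta$ with $\delta\in\Delta$ and
$\dist(h,Z)\leq D$. As $\varphi(g)=\pm\varphi(h)$, \eqref{Eq:near} gives
$|\psi(h)|>1-2\eta$. By Lemma~\ref{L:balanced}(5), $g$ is at distance less than
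$r$ from an element $\pm\delta$ of $G$. That element sends $u$ to $\pm u$, and
the value of $\varphi$ there is at least $1-\eta-Cr>0$. So it lies in $\Gamma$.
\QED

\subsection{Interpolation}
Fix $u$ as in Lemma~\ref{L:vector}. The function
$\sigma(g,h):=\dist(g^{-1}h,\Delta Z)$ is the distance between two cosets of the
group $\Delta Z$, so it satisfies the triangle inequality. Given
$g_a\in G$, let $A_a\colon E\to R$ be the restriction of $g_a$, and let
$P_a:=A_aA_a^T=P_{g_aE}$.

We will use the matrix Chernoff inequality~\cite[Theorem~5.1.1]{Tr15}. If $X_a$
are independent positive semidefinite matrices of size at most $n$, with
$\|X_a\|\leq b$, then
\begin{equation}\label{Eq:Chernoff}
   \Ex\Bigl\|\sum_aX_a\Bigr\|\ \leq\ 2\Bigl\|\sum_a\Ex X_a\Bigr\|+b\log n\,.
\end{equation}

\begin{lemma}\label{L:points}
 There are $g_1,\dotsc,g_k\in G$ such that
 \begin{enumerate}
 \item $\sigma(g_a,g_b)>4D$ for $a\neq b$,
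 \item for every $g\in G$, the sum of $\tr(P_bP_{gE})$ over those $b$ with
   $\sigma(g,g_b)\geq2D$ is at most $C/\ell^4$, and
 \item the map $A:=(A_1,\dotsc,A_k)\colon E^k\to R$ has $\|A^TA-I\|\leq1/2$.
 \end{enumerate}
\end{lemma}

\noindent{\it Proof.}
Choose $g_1,\dotsc,g_{2k}$ independently from Haar measure. Call $a$
\emph{isolated} if $\sigma(g_a,g_b)>4D$ for all $b\neq a$. By
Lemma~\ref{L:balanced}(3), a given index fails to be isolated with probability
at most $CkqD^m/(n\Lambda)$, which is negligible. So with probability $1-o(1)$,
at least $k$ indices are isolated.

For fixed $g$, consider the sum in (2) over all $2k$ indices, with the threshold
$2D-1$ in place of $2D$. Its terms are independent and nonnegative. They are
negligible by Lemma~\ref{L:vector}(3), and their means add up to at most
$Ck/n\leq C/\ell^4$ by Lemma~\ref{L:vector}(2). By the scalar Chernoff
inequality, the sum exceeds $C/\ell^4$ with probability at most
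$\exp(-n^{1/C})$. Take a union bound over the net. Moving $g$ by $n^{-2}$
changes each term by at most $Cn^{-2}$. So there is a constant $C_1$ such that,
on an event $\mathcal E$ of probability $1-o(1)$, statement (2) holds for all
$2k$ indices and all $g$, with the bound $C_1/\ell^4$.

Let $M$ be the block matrix whose $(a,b)$ block is $A_a^TA_b$ if $a$ and $b$ are
distinct and isolated, and is zero otherwise. For a set $T$ of indices, let
$M_T$ keep only the blocks with $a\in T$ and $b\notin T$. Then $M$ is four times
the average of $M_T$ over all $T$.

Fix $T$, and let $B$ have the block columns $A_b$ for $b\notin T$. As
$BB^T=\sum_{b\notin T}P_b$, \eqref{Eq:Chernoff} gives $\Ex\|B\|^2\leq C\ell$.
For $a\in T$, let $X_a$ be $B^TP_aB$ if this has norm at most $C_1/\ell^4$, and
zero otherwise. Given $B$, the $X_a$ are independent, and the sum of their means
has norm at most $(Ck/n)\|B\|^2$. Applying~\eqref{Eq:Chernoff} and then
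averaging over $B$, we get
\[
   \Ex\Bigl\|\sum_{a\in T}X_a\Bigr\|\ \leq\ C/\ell^3.
\]
On $\mathcal E$, each isolated $a\in T$ has
$\tr(B^TP_aB)=\sum_{b\notin T}\tr(P_aP_b)\leq C_1/\ell^4$, and so
$X_a=B^TP_aB$. The nonzero blocks of $M_T$ form a submatrix of the matrix with
block rows $A_a^TB$, for isolated $a\in T$. Hence
$\|M_T\|^2\leq\|\sum_{a\in T}X_a\|$ on $\mathcal E$. It follows that
$\Ex(1_{\mathcal E}\|M\|)\leq C\ell^{-3/2}$.

With positive probability, then, $\mathcal E$ holds, $\|M\|\leq1/2$, and there
are $k$ isolated indices. Keep $k$ of these.
\QED

\begin{lemma}\label{L:peaks}
 The vector $u$ has a system of $k$ peaks in $G^k\times R$.
\end{lemma}

\noindent{\it Proof.}
Take $g_1,\dotsc,g_k$ from Lemma~\ref{L:points}. By (3) of that lemma, the sum
$\sum g_aE$ is direct. Choose independent uniform signs $s_a$, and set
\[
   x\ :=\ A(A^TA)^{-1}(s_1u,\dotsc,s_ku)\qquad\mbox{and}\qquad
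   f(g)\ :=\ \langle x,gu\rangle\,.
\]
Then $P_ax=s_ag_au$ and $|x|^2\leq2k$. For any fixed $y\in R$, we have
$\langle x,y\rangle=\sum s_a\alpha_a$ with $\sum\alpha_a^2\leq4|A^Ty|^2$. By
Hoeffding's inequality, for any $n^C$ given vectors $y$ we may choose the signs
so that all of them satisfy
\begin{equation}\label{Eq:Hoeffding}
   |\langle x,y\rangle|\ \leq\ C\sqrt{\ell}\,|A^Ty|\,.
\end{equation}

We use one vector $y$ for each point $g$ of the net. If $\sigma(g,g_a)\geq2D$
for all $a$, take $y=gu$. Then $|A^Ty|^2\leq C/\ell^4$ by
Lemma~\ref{L:points}(2), $f(g)=\langle x,y\rangle$, and each
$\varphi(g_a^{-1}g)$ is negligible. Otherwise $\sigma(g,g_a)<2D$ for exactly one
$a$, and we take $y=gu-P_agu$. Then $P_ay=0$, while for $b\neq a$,
\[
   |P_by|^2\ \leq\ 2\tr(P_bP_{gE})+2\tr(P_bP_a)\,.
\]
So again $|A^Ty|^2\leq C/\ell^4$, and now
$f(g)=s_a\varphi(g_a^{-1}g)+\langle x,y\rangle$.

Fix signs satisfying~\eqref{Eq:Hoeffding}. Whenever $s_a=-1$, replace $g_a$ by
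$g_a\tau$. This changes neither $g_aE$ nor $\sigma$, and it changes the signs of
$g_au$ and $\varphi(g_a^{-1}g)$. So now $P_ax=g_au$ for all $a$. The function
$f$ is $C\sqrt k$-Lipschitz, which lets us pass from the net to $G$. Thus for
every $g\in G$ there is an index $a$ with
\begin{equation}\label{Eq:approx}
   |f(g)-\varphi(g_a^{-1}g)|\ \leq\ C\ell^{-3/2},
\end{equation}
and this holds for the index $a$ whenever $\dist(g,g_a)\leq1$. In particular,
$|f|\leq2$.

Let $\|\xi\|=1$. The functions $f(g_a\exp t\xi)$ and $\varphi(\exp t\xi)$ are
bounded by $2$ on $\R$, and are finite sums of exponentials $e^{i\nu t}$ with
$|\nu|\leq C$. By Bernstein's inequality, their third derivatives are at most
$C$. Both have value $1$ and derivative $0$ at $t=0$. Taylor's formula
and~\eqref{Eq:approx} at $t=\ell^{-1/2}$ show that their second derivatives at
$0$ differ by at most $C\ell^{-1/2}$. By Lemma~\ref{L:vector}(1), the second
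derivative of $f(g_a\exp t\xi)$ at $0$ is therefore $-1+o(1)$. So there is
$r>0$, depending only on $m$, with
\[
   f(g_a\exp t\xi)\ \leq\ 1-t^2/4\qquad\mbox{for }|t|\leq r\,.
\]
As $f(g\gamma)=f(g)$ for $\gamma\in\Gamma$, this gives the required behavior
within distance $r$ of each coset $g_a\Gamma$. At all other points,
\eqref{Eq:approx} and Lemma~\ref{L:vector}(4) give
$f\leq1-\eta+C\ell^{-3/2}<1$.
\QED

\subsection{The Carath\'eodory number}

\begin{theorem}\label{T:main}
 For all positive integers $m$ and $N$ there is a number $d_0$ with the
 following property. Let $G\subset O(V)$ be a compact connected group of
 dimension $m$, where $d=\dim V\geq d_0$.
 \begin{enumerate}
 \item If\/ $V=W^N$ with $W$ irreducible, then $\Car(V)=d-m$.
 \item If\/ $G$ is simple, and $V$ is spanned by an orbit, has no trivial
  summand, and contains no irreducible representation more than $N$ times, then
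  $\Car(V)$ is $d-m$ or $d-m+1$.
 \end{enumerate}
 In both cases the convex hull of some orbit has a facet which is a polytope of
 dimension $d-m-1$, and $\car(Gv)\geq d-m$ for all $v$ in a nonempty open set.
\end{theorem}

\noindent{\it Proof.}
We first find a balanced subrepresentation $R$, on which $G$ acts with finite
kernel, of dimension
\begin{equation}\label{Eq:share}
   n\ \geq\ \frac{d}{CN\log d}\,.
\end{equation}
In case (1), let $R$ be one copy of $W$. Here $V$ has a cyclic vector once
$\dim W\geq4N$. In case (2), every highest weight occurring in $V\otimes\C$ has
$|\lambda+\rho|\leq Cd$. Sort the irreducible summands of $V$ by the dyadic
interval containing $|\lambda+\rho|$, and by their central character up to
conjugation. There are at most $C\log d$ classes. Take the class of largest
total dimension, and let $R$ contain one copy of each of its members.

Apply Lemmas~\ref{L:vector} and~\ref{L:peaks} to the image of $G$ in $O(R)$. The
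homomorphism from $SU(2)$ lifts to $G$, and so do the points $g_a$. We obtain a
vector $u\in R$ whose stabilizer in $G$ is finite and contains $\gamma:=\tau^2$,
and a system of $k$ peaks. Hypothesis (1) of Proposition~\ref{P:facet} holds by
construction. Hypothesis (2) follows from Lemma~\ref{L:vector}(2), as
$k/n\to0$.

For hypothesis (3), each eigenvalue of $\gamma$ occurs at most $2b/q+1$ times on
a string of dimension $b$. The number of strings in $V\otimes\C$ is at most
$CNd^{1-1/C}$. In case (1), this follows at once from Lemma~\ref{L:simple}(1).
In case (2), the summands with $|\lambda+\rho|\leq d^{1/(2m)}$ have total
dimension at most $CN\sqrt d$ by Weyl's formula, and we apply
Lemma~\ref{L:simple}(1) to the others. By~\eqref{Eq:share}, when $d$ is large
each eigenspace of $\gamma$ has dimension at most
\[
   \frac{2d}{q}+CNd^{1-1/C}\ \leq\ \frac{CNn}{\ell^5}\ \leq\ \frac{k}{2m+4}\,.
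\]

Proposition~\ref{P:facet} now gives the facet, and Lemma~\ref{L:polytope} gives
the open set on which $\car(Gv)\geq d-m$. Since $u$ has finite stabilizer, $V$
has cohomogeneity $d-m$. The upper bounds are Theorems~\ref{T:Fenchel}
and~\ref{T:cohom}.
\QED

\begin{remark}
 Some restriction on the multiplicities is necessary. Let $G\subset O(W)$ be
 simple and irreducible of real type, and let it act on $V=\End(W)\simeq
 W^{\dim W}$ by left multiplication. Every orbit is a linear image of the subset
 $G$ of $V$, which is invariant under $G\times G$. A positive diagonal matrix
 with distinct entries has finite stabilizer in $G\times G$. So
 Theorem~\ref{T:cohom} gives $\Car(V)\leq d-2m+1$.

 Simplicity cannot be omitted from (2) either. For the circle acting on the sum
 of the planes of weights $1,\dotsc,j$, Carath\'eodory's classical theorem on
 trigonometric moments gives $\Car(V)=j+1$, while $d-m=2j-1$.
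\end{remark}

\end{document}
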